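\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repcover}{Theorem~\ref{thm:cover}}
\theoremstyle{definition}
\newtheorem{remark}[corollary]{Remark}
\newtheorem{example}[corollary]{Example}
\newtheorem{question}[corollary]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Linear dependence and odd maps]{Linear dependence, projective codes, \\ and the zeros of odd maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Bush, and Frick used projective codes to find, for any finite-dimensional space of continuous odd functions on a sphere, a set of bounded diameter on which none of the functions is strictly positive.
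Their proof and a later one by Crabb both use algebraic topology.
We prove the theorem in one paragraph, with the same constant, from the fact that $n+1$ vectors in an $n$-dimensional space are linearly dependent.
Continuity is not needed.
The same point of view gives (i)~an overdetermined Ham Sandwich theorem with prescribed cutting hyperplanes and (ii)~a covering theorem for exponentially many arbitrary sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ and $n$ be positive integers.
The distance between points $x,y$ of the unit sphere $S^d\subset\R^{d+1}$ is $\arccos\langle x,y\rangle$.
The distance between the lines they span, which are points of $\R P^d$, is the angle $\arccos|\langle x,y\rangle|$.
The largest minimum angle that $n+1$ lines can have is
\[
p_{n+1}(\R P^d)=\max_{x_0,\dots,x_n\in S^d}\ \min_{i\ne j}\ \arccos|\langle x_i,x_j\rangle|,
\]
where the maximum exists by compactness.
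Lines that attain it form a \emph{projective code}.
A function $f$ on $S^d$ is \emph{odd} if $f(-x)=-f(x)$ for all~$x$.

For continuous functions, the following is the main theorem of Adams, Bush, and Frick~\cite[Theorem~1]{ABF2}.

\begin{theorem}\label{thm:main}
For every $n$-dimensional real vector space $V$ of odd functions $S^d\to\R$, continuous or not, some set $A\subset S^d$ of diameter at most $\pi-p_{n+1}(\R P^d)$ has the property that no $f\in V$ is strictly positive on~$A$.
\end{theorem}

The original proof compares two bounds for the cohomological index of a space of probability measures on~$S^d$.
Crabb~\cite[Remark~3.5]{Crabb} gave a shorter proof, based on the nonvanishing of an Euler class over~$\R P^n$.
In both, topology serves to find a zero of an odd map from an $n$-sphere to~$\R^n$.
Our observation is that this map is the restriction of a \emph{linear} map $\R^{n+1}\to\R^n$, so counting dimensions finds the zero.
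The resulting proof, in Section~\ref{sec:proof}, relies on nothing from either paper.
Its ingredients are not new.
In particular, Crabb already argues by linear dependence on the circle; Section~\ref{sec:context} gives the precise relation.

We then revisit two applications from~\cite{ABF2}.
In Section~\ref{sec:ham} we obtain their overdetermined Ham Sandwich theorem with cutting hyperplanes that do not depend on the measures.
In Section~\ref{sec:cover} we show that the projective code form of their covering theorem, proved there for $n+1$ sets of which $n$ are open or closed, holds for many more sets and with no regularity assumption.

\begin{theorem}\label{thm:cover}
Let $A_1,\dots,A_m\subset S^d$ be arbitrary sets, with $m<2^{n+1}$.
If each subset of $S^d$ of diameter at most $\pi-p_{n+1}(\R P^d)$ lies in one of them, then one of them contains two antipodal points.
\end{theorem}

\section{Context}\label{sec:context}

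This section compares proofs and assigns credit.
No later argument depends on it.

\subsection{The topological proofs}

Let $x_0,\dots,x_n\in S^d$ span the lines of a code, and let $\Phi\colon S^d\to\R^n$ have a basis of $V$ as its coordinate functions.
In~\cite[Section~3]{ABF2}, a point $a$ of the $\ell_1$ unit sphere in $\R^{n+1}$ is sent to the probability measure with mass $|a_i|$ at $\operatorname{sign}(a_i)x_i$.
A second map integrates $\Phi$ against this measure.
Both maps are continuous and odd for the Wasserstein metric, and the cohomological index (or the Borsuk--Ulam theorem, as in~\cite[Corollary~4.1]{ABF2}) forces a zero.
Since $\Phi$ is odd, however, the composite of the two maps is just
\[
a\longmapsto\sum_{i=0}^n a_i\Phi(x_i),
\]
which is linear in~$a$.

Crabb dispenses with the measures.
He writes down this sum directly, with additional rotation parameters that lead to stronger theorems~\cite[Lemma~3.4]{Crabb}.
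To recover Theorem~\ref{thm:main} he takes the rotation to be trivial, regards the sum as a section of $n$ copies of the Hopf line bundle over $\R P^n$, and uses that its Euler class is nonzero in $H^n(\R P^n;\F_2)$~\cite[Remark~3.5]{Crabb}.
He also notes that the points $x_i$ do not depend on the map~\cite[Corollary~3.6]{Crabb}.
The crosspolytope construction of~\cite{ABF2} reappears in the recent work of Lim, M\'emoli, and Wang~\cite[Proposition~2.3]{LMW} on Vietoris--Rips complexes.

\subsection{Linear dependence and signs}

The closest antecedent of our proof is~\cite[Lemma~2.1]{Crabb}.
For a continuous odd map $S^1\to\R^{2k+1}$, Crabb uses the Intermediate Value Theorem to rotate $2k+1$ points until their images are linearly dependent.
He then absorbs the signs of the coefficients into the points.
His lemma adds that no rotation is needed if the images already lie in a subspace of dimension~$2k$, and for $d=1$ and even $n$ this is the argument we use.
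Our contribution is the small further step of seeing that it proves Theorem~\ref{thm:main} for all $d$ and $n$, with no Euler class.

The dimension count is also the classical reason why the positivity sets of an $n$-dimensional space of functions cannot shatter $n+1$ points; see Dudley~\cite[Theorem~7.2]{Dudley}.
For sign matrices, Frick, Hosseini, and Vasileuski~\cite[Section~1.3]{FHV} explain how that bound corresponds to a crosspolytope inside a $\mathbb Z/2$-complex.

\section{Zeros of odd maps from a linear dependence}\label{sec:proof}

We recall the statement and give the whole proof.

\begin{repmain}
For every $n$-dimensional real vector space $V$ of odd functions $S^d\to\R$, continuous or not, some set $A\subset S^d$ of diameter at most $\pi-p_{n+1}(\R P^d)$ has the property that no $f\in V$ is strictly positive on~$A$.
\end{repmain}

\begin{proof}
Put $\alpha=p_{n+1}(\R P^d)$ and choose $x_0,\dots,x_n\in S^d$ with $|\langle x_i,x_j\rangle|\le\cos\alpha$ for $i\ne j$.
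As $\dim V=n$, the $n+1$ linear functionals $f\mapsto f(x_i)$ on $V$ are dependent.
So there are real numbers $a_0,\dots,a_n$, not all zero, with
\begin{equation}\label{eq:dep}
a_0f(x_0)+\dots+a_nf(x_n)=0\qquad\text{for all } f\in V.
\end{equation}
Whenever $a_i<0$, replace $(a_i,x_i)$ by $(-a_i,-x_i)$.
This preserves~\eqref{eq:dep}, because $f$ is odd, and it preserves each $|\langle x_i,x_j\rangle|$.
Now the $a_i$ are nonnegative and not all zero, so by~\eqref{eq:dep} no $f\in V$ is strictly positive on $A=\{x_0,\dots,x_n\}$.
Finally, $\langle x_i,x_j\rangle\ge-\cos\alpha=\cos(\pi-\alpha)$, so $A$ has diameter at most~$\pi-\alpha$.
\end{proof}

The proof is constructive: once the code is known, $A$ is found by solving $n$ homogeneous linear equations in $n+1$ unknowns.

\begin{example}
Let $V$ consist of the linear functions on $S^1$, so that $n=2$.
The unit vectors $x_0,x_1,x_2$ with arguments $0,\frac\pi3,\frac{2\pi}3$ span a code and satisfy $x_0-x_1+x_2=0$.
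Reversing $x_1$ gives an equilateral triangle, of diameter $\frac{2\pi}{3}=\pi-p_3(\R P^1)$.
This is optimal, since a set of smaller diameter lies in an open semicircle.
\end{example}

\begin{remark}
Remark~3.1 of~\cite{ABF2} describes a variant of Theorem~\ref{thm:main} that does not mention codes: the diameter bound is instead the scale at which a cohomological index reaches~$n$.
That variant contains the Borsuk--Ulam theorem, and we make no claim to simplify it.
\end{remark}

\section{Convex hulls and the Ham Sandwich theorem}\label{sec:ham}

Fix $x_0,\dots,x_n\in S^d$ spanning lines at pairwise angles at least~$\alpha$.
A \emph{transversal} is a set $\{y_0,\dots,y_n\}$ with $y_i\in\{x_i,-x_i\}$ for each~$i$.
By the last line of the proof above, every transversal has diameter at most $\pi-\alpha$.
For $\alpha=p_{n+1}(\R P^d)$, the next statement gives the projective code bounds of~\cite[Corollaries~4.1 and~4.4]{ABF2}.

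\begin{corollary}\label{cor:convex}
For any function $g\colon S^d\to\R^n$ there are a transversal $\{y_0,\dots,y_n\}$ and weights $\lambda_i\ge0$ of sum $1$ such that
\[
\sum_{i=0}^n\lambda_i g(y_i)=\sum_{i=0}^n\lambda_i g(-y_i).
\]
If $g$ is odd, then both sides are zero.
\end{corollary}

\begin{proof}
The $n+1$ vectors $g(x_i)-g(-x_i)\in\R^n$ satisfy a linear relation with coefficients $a_i$, which we scale so that $\sum|a_i|=1$.
Set $\lambda_i=|a_i|$, and set $y_i=x_i$ if $a_i\ge0$ and $y_i=-x_i$ otherwise.
The relation becomes the displayed equation.
For odd $g$ its two sides are also negatives of each other.
\end{proof}

For $y\in S^d$ let $H(y)=\{z\in\R^{d+1}:\langle z,y\rangle>0\}$.

\begin{corollary}\label{cor:ham}
Let $\mu_1,\dots,\mu_n$ be finite Borel measures on $\R^{d+1}$, and let $\nu_j$ be the product of $\mu_j$ with Lebesgue measure on $[0,1]$.
There are a transversal $\{y_0,\dots,y_n\}$ and numbers $0=t_0\le\dots\le t_{n+1}=1$ such that the sets
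\[
\bigcup_{i=0}^n H(y_i)\times[t_i,t_{i+1})
\qquad\text{and}\qquad
\bigcup_{i=0}^n H(-y_i)\times[t_i,t_{i+1})
\]
have equal $\nu_j$-measure for every~$j$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:convex} to $g(y)=(\mu_1(H(y)),\dots,\mu_n(H(y)))$, and let $t_{i+1}=t_i+\lambda_i$.
\end{proof}

When the hyperplanes $x_i^\perp$ have measure zero, the two sets bisect each~$\nu_j$.
With $\alpha=p_{n+1}(\R P^d)$ this yields the ``log bundle'' theorem of~\cite[Section~6]{ABF2}.
Only the thickness of each slice and the choice of its two sides depend on the measures.

\section{A covering theorem of Lyusternik--Shnirel'man--Borsuk type}\label{sec:cover}

For coverings it is enough to count transversals.

\begin{repcover}
Let $A_1,\dots,A_m\subset S^d$ be arbitrary sets, with $m<2^{n+1}$.
If each subset of $S^d$ of diameter at most $\pi-p_{n+1}(\R P^d)$ lies in one of them, then one of them contains two antipodal points.
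\end{repcover}

\begin{proof}
Let $x_0,\dots,x_n$ span a code.
Each of the $2^{n+1}$ choices of signs gives a transversal of diameter at most $\pi-p_{n+1}(\R P^d)$, which lies in some~$A_j$.
Since $m<2^{n+1}$, two different choices give transversals in the same~$A_j$.
If they differ in the $i$th sign, then $A_j$ contains both $x_i$ and~$-x_i$.
\end{proof}

The covering theorem in~\cite[Section~7]{ABF2} is also stated at a possibly smaller diameter, the $\mathbb Z/2$-Carath\'eodory number of the sphere.
Theorem~\ref{thm:cover} strengthens only the version at diameter $\pi-p_{n+1}(\R P^d)$.

\section{Conclusion}

The bound $\pi-p_{n+1}(\R P^d)$ is a fact of linear algebra.
Topology becomes useful when the lines are allowed to move, and it can then give better bounds, as in~\cite{ABF,Crabb}.
Sometimes there is nothing to gain: the bound is optimal for $d=1$ and even $n$ by~\cite[Theorem~5]{ABF}, and for $n=d+1$ by~\cite[Lemma~3.2]{Crabb}.

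\begin{question}
For which other pairs $(d,n)$ is the diameter in Theorem~\ref{thm:main} the smallest possible?
\end{question}

\end{document}
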